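\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\End}{{\rm End}}
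\newcommand{\Sl}{{\rm Sl}}
\newcommand{\Gl}{{\rm Gl}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ad}{{\rm ad}}
\title[Splitting of strictly maximal variations]{A short proof of the
splitting theorem for strictly maximal Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Viehweg and Zuo showed that a variation of Hodge structures with a strictly
maximal Higgs field over an affine curve splits over $\Q$, after an \'etale
covering, into symmetric powers of one variation of rank two. We deduce this
from the observation that the logarithms of the local monodromies span a copy
of $\fsl_2(\Q)$. The proof uses neither Simpson's correspondence nor
Takeuchi's theorem.
\end{abstract}
\maketitle

Consider a smooth complex projective curve $Y$, a finite subset $S$, and a
polarized variation of Hodge structures $\X_\Q=\X_\Z\otimes\Q$ of weight $k$
on $U=Y\setminus S$, with unipotent local monodromies. The typical example is
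the $k$-th cohomology of a semistable family $f:X\to Y$. The graded sheaf of
the Deligne extension is a Higgs bundle
$$
E=\bigoplus_{p+q=k}E^{p,q},\qquad
\theta:E^{p,q}\longrightarrow E^{p-1,q+1}\otimes\Omega^1_Y(\log S).
$$
For $k=1$ the Higgs field is called strictly maximal if it maps $E^{1,0}$
isomorphically to $E^{0,1}\otimes\Omega^1_Y(\log S)$. By \cite{VZ2}, a family
of Abelian varieties with this property and with $S\neq\emptyset$ becomes
isogenous, over an \'etale covering, to a power of a modular family of
elliptic curves.

In \cite{VZ1} Viehweg and Zuo defined strict maximality for all $k$. Their
main theorem \cite[5.2]{VZ1} says that for $\#S$ positive and even it forces a
decomposition
$$
\X_\Q\simeq\bigoplus_{i=0}^{[k/2]}
S^{k-2i}(\LL_\Q)(-i)^{\oplus\,h^{k-i,i}-h^{k-i+1,i-1}}
$$
over an \'etale covering of $Y$, where $\LL$ is a $\Z$ variation of rank two.
They construct $\LL$ over $\C$ from a theta characteristic by Simpson's
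correspondence \cite{Si}. Polystability of the Hodge bundles then gives a
tensor product decomposition with unitary factors. The unitary part of
$\X\otimes\X$ is descended to a number field and then to $\Q$. Finally they
bound the Galois conjugates of the traces of $\LL$ and apply Takeuchi's
characterization of arithmetic Fuchsian groups \cite{Ta}. The survey \cite{V}
shortens the Higgs bundle part, again using \cite{Si}. We know of no other
proof for general $k$.

In this note the Lie algebra is constructed first, and $\LL$ appears only at
the end, directly over $\Q$. Section \ref{secmax} fixes the notation and
states the two classical results that we quote. In Section \ref{secarak} one
integration shows that the Higgs field, its adjoint and the Hodge grading span
a flat bundle of Lie algebras $\fsl_2(\C)$. In Section \ref{secsplit} we see
that this bundle is also spanned by the logarithms of the local monodromies.
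Those are rational and nilpotent, so the Lie algebra is defined and split over
$\Q$. The decomposition of a fibre of $\X_\Q$ under $\fsl_2(\Q)$ then gives
the theorem, stated as \ref{main}, with no condition on the parity of $\#S$.
Section \ref{secodd} is a supplement. It recovers the result
\cite[6.2]{VZ1} that $S$ cannot be empty if $k$ is odd and $h^{k,0}=1$.

The method of Section \ref{secarak} is a known one. For compact curves,
Biquard, Collier, Garc\'{\i}a-Prada and Toledo \cite{BCGT} describe maximal
variations by $\fsl_2$-triples, and they derive Arakelov inequalities from the
curvature of period domains. A related curvature bound is in \cite{BB}, and for
weight one a formula like (\ref{defect}) is in \cite{LZZ}. The picture of a
group $\Sl_2$ with compact centralizer comes from the theory of Kuga fibre
spaces \cite{Sa}, and the passage to squares in \ref{finite} is familiar from
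arithmetic Fuchsian groups \cite{Ta}. What we add is the direct descent of the
Lie algebra to $\Q$, and the deduction of the theorem from it.

\section{Strict maximality}\label{secmax}

Throughout, $\X_\Q$ is as above, with polarization $\psi$, with Hodge numbers
$h^{p,q}$ for $p,q\geq0$, and with $\X=\X_\Q\otimes\C$. We write
$d=\deg\Omega^1_Y(\log S)$.

\begin{definition}[{\cite[1.1 and 1.2]{VZ1}}]\label{defmax}
The Higgs field is strictly maximal if $(E,\theta)$ is a direct sum of graded
Higgs bundles $F_i$, for $0\leq i\leq k$ and $i\equiv k \bmod 2$, such that
$F_i^{p,q}=0$ for $|p-q|>i$, and such that
$\theta:F_i^{p,q}\to F_i^{p-1,q+1}\otimes\Omega^1_Y(\log S)$ is an isomorphism
for $-i<p-q\leq i$.
\end{definition}

By the usual primitive decomposition, this means that the maps
\begin{equation}\label{lef}
\theta^{p-q}:E^{p,q}\longrightarrow E^{q,p}\otimes\Omega^1_Y(\log S)^{p-q}
\end{equation}
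are isomorphisms for $p>q$. Since $E^{q,p}$ is dual to $E^{p,q}$, it implies
\begin{equation}\label{degrees}
2\deg E^{p,q}=(p-q)\cdot h^{p,q}\cdot d\qquad\text{for all }p,q.
\end{equation}

\begin{notations}\label{not}
Over $U$ the Hodge decomposition identifies $E$, as a $C^\infty$ bundle, with
the flat bundle given by $\X$. Let $H$ be the endomorphism acting on $E^{p,q}$
as $p-q$. The Hodge metric is $\psi(Cv,\bar w)$, where $C=(\sqrt{-1})^{H}$ is
the Weil operator. For endomorphisms we use the scalar product
$\langle a,b\rangle=\tr(ab^*)$. In a local coordinate $z$ write
$\theta=A\,dz$. The flat connection is
$$
\nabla=D+A\,dz+A^*d\bar z,
$$
where $D$ is the Chern connection of $E$ (see \cite{Gr}). One has $DH=0$ and
$[H,A]=-2A$. Separating the Hodge types in $\nabla^2=0$ gives
\begin{equation}\label{curv}
D_{\bar z}A=0,\qquad D_zA^*=0,\qquad R:=[D_z,D_{\bar z}]=[A^*,A].
\end{equation}
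Complex conjugation sends $H$ to $-H$, and $H$ is skew for $\psi$. Since
$\nabla$ is real and preserves $\psi$, the operators $A$ and $A^*$ are complex
conjugate to each other and skew for $\psi$.
\end{notations}

\begin{properties}\label{facts}
The following hold for every polarized $\Z$ variation of Hodge structures on
$U$ with unipotent local monodromies, in particular for $\X$ and for $\End(\X)$.
\begin{enumerate}
\item[a.] For a subbundle of one of the Hodge bundles on $Y$, the first Chern
form of the Hodge metric is integrable over $U$, and its integral is the
degree of the subbundle. This is a consequence of Schmid's norm estimates
\cite{Sch}; see \cite[5.20]{Ko}.
\item[b.] The monodromy representation is semisimple
(\cite[4.2.6]{De}, \cite[7.25]{Sch}).
\end{enumerate}
\end{properties}

\section{An Arakelov identity}\label{secarak}

Put
$$
\delta=\sum_{p+q=k}(p-q)\deg E^{p,q}\qquad\text{and}\qquad
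\kappa=|H|^2=\sum_{p+q=k}(p-q)^2h^{p,q}.
$$
By (\ref{degrees}) a strictly maximal Higgs field satisfies $2\delta=\kappa d$.

\begin{proposition}\label{flat}
Assume that $\theta\neq0$. Then $2\delta\leq\kappa d$, and in case of equality:
\begin{enumerate}
\item[a.] The section $\theta$ of $\End(E)\otimes\Omega^1_Y(\log S)$ has no
zero on $Y$.
\item[b.] $A$, $H$ and $A^*$ span the flat bundle of a local subsystem
$\G\subset\End(\X)$, whose fibres are Lie subalgebras isomorphic to
$\fsl_2(\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\omega=\frac{\sqrt{-1}}{2\pi}dz\wedge d\bar z$. One has
$\langle R,H\rangle=\tr(A^*[A,H])=2|A|^2$. So \ref{facts}, a), applied to the
$E^{p,q}$, gives
$$
\delta=\int_U\tr(RH)\,\omega=2\int_U|A|^2\,\omega .
$$
Let $R_0$ be the component of $R$ orthogonal to $H$ and, outside of the zeros
of $A$, let $B$ be the component of $D_zA$ orthogonal to $A$. By (\ref{curv})
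$$
\langle D_{\bar z}D_zA,A\rangle=-\tr([R,A]A^*)=|R|^2,
$$
hence $\partial_z\partial_{\bar z}|A|^2=|R|^2+|D_zA|^2$. Together with
$\partial_z|A|^2=\langle D_zA,A\rangle$ and $|R|^2=4|A|^4/\kappa+|R_0|^2$ this
yields
$$
\partial_z\partial_{\bar z}\log|A|^2=\frac{|R|^2+|B|^2}{|A|^2}
=\frac{4}{\kappa}|A|^2+\frac{|R_0|^2+|B|^2}{|A|^2}.
$$
Let $\nu$ be the number of zeros of $\theta$ on $Y$, counted with
multiplicities. The saturated image of $\theta:T_Y(-\log S)\to\End(E)$ is a
line bundle of degree $\nu-d$, with Chern form
$-\partial_z\partial_{\bar z}\log|A|^2\,\omega$. Integrating, and using
\ref{facts}, a), once more, we find
\begin{equation}\label{defect}
d-\frac{2\delta}{\kappa}=\nu+\int_U\frac{|R_0|^2+|B|^2}{|A|^2}\,\omega\ \geq0.
\end{equation}
Equality forces $\nu=0$, $R_0=0$ and $B=0$. The first condition is a). By the
second one $[A^*,A]$ is a positive multiple of $H$, so $A$, $H$ and $A^*$ span
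a copy of $\fsl_2(\C)$ in each fibre. By the third one, its adjoint, and
(\ref{curv}), their span is stable under $D$. Hence it is stable under the flat
connection $D+\ad(A)\,dz+\ad(A^*)\,d\bar z$ of $\End(\X)$.
\end{proof}

The next statement will not be used in the sequel. It contains, for the
variations considered here, the equivalence of (i) and (iii) in
\cite[2.1, d)]{VZ1}.

\begin{corollary}
A non-zero Higgs field is strictly maximal if and only if $2\delta=\kappa d$.
\end{corollary}

\begin{proof}
Assume that $2\delta=\kappa d$. By \ref{flat}, b), and the representation
theory of $\fsl_2$, the maps (\ref{lef}) are bijective over $U$. So
$2\deg E^{p,q}\leq(p-q)h^{p,q}d$ for $p>q$, with equality only if (\ref{lef})
is bijective over $Y$. The sum of these inequalities, with weights $2(p-q)$,
reads $2\delta\leq\kappa d$. Hence they are all equalities.
\end{proof}

\section{Rational splitting for $S\neq\emptyset$}\label{secsplit}

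In \ref{normal}--\ref{ranktwo} the Higgs field is assumed to be strictly
maximal and non-zero. Fix $y\in U$. Let $V_\Z\subset V$ be the fibres of
$\X_\Z\subset\X_\Q$ at $y$, and let $\rho:\Gamma=\pi_1(U,y)\to\Gl(V_\Z)$ be
the monodromy representation. The fibre $\fg\subset\End(V_\C)$ of $\G$ is
normalized by $\rho(\Gamma)$. It contains $H=H(y)$, it is stable under complex
conjugation, and its elements are skew for $\psi$. Put
$\fg_\Q=\fg\cap\End(V)$. A local monodromy is the image under $\rho$ of any
element of $\Gamma$ conjugate to a small loop around a point of $S$.

\begin{lemma}\label{normal}
Let $x\in\End(V_\R)$ be skew for $\psi$, with $[x,\fg]\subset\fg$. Then
$x=x'+x''$, where $x'\in\fg$, and where $x''$ commutes with $\fg$ and is
skew-Hermitian for the Hodge metric.
\end{lemma}

\begin{proof}
The derivation $\ad(x)$ of $\fg\simeq\fsl_2(\C)$ equals $\ad(x')$ for a unique
$x'\in\fg$, which is real by uniqueness. So $x''=x-x'$ is real, skew for
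$\psi$, and commutes with $\fg$. In particular it commutes with $H$, hence with
$C$, and therefore it is skew-Hermitian.
\end{proof}

\begin{proposition}\label{rational}
Assume that $S\neq\emptyset$. Then the logarithms of the local monodromies lie
in $\fg$ and span it, and $\fg_\Q\simeq\fsl_2(\Q)$.
\end{proposition}

\begin{proof}
Let $N\in\End(V)$ be one of those logarithms, belonging to $s\in S$. By
\ref{flat}, a), the residue of $\theta$ at $s$ is non-zero. It is induced by
the residue of $\nabla$, so $N\neq0$.

The nilpotent operator $\ad(N)$ is a polynomial in the conjugation by
$\exp(N)$, so it preserves each $\Gamma$-stable subspace of $\End(V_\C)$. Thus
we can write $N=N'+N''$ as in \ref{normal}. Since $\ad(N')=\ad(N)$ on $\fg$,
the element $N'$ of $\fsl_2(\C)$ is nilpotent, and so is its action on $V_\C$.
As $N'$ commutes with $N$, the difference $N''$ is nilpotent. Being
skew-Hermitian it vanishes, and $N\in\fg$.

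The span $\mathfrak n\subset\fg$ of all the logarithms is $\Gamma$-stable. By
\ref{facts}, b), it has a $\Gamma$-stable complement $\mathfrak n'$ in $\fg$.
The centralizer of $N$ in $\fg\simeq\fsl_2(\C)$ is $\C N\subset\mathfrak n$. So
$\ad(N)$ is an injective and nilpotent endomorphism of $\mathfrak n'$, and
$\mathfrak n'=0$.

Hence $\fg_\Q$ is a $\Q$ form of $\fsl_2(\C)$. It contains the nilpotent
element $N\neq0$, which can be completed to an $\fsl_2$-triple over $\Q$.
\end{proof}

An isomorphism $\fsl_2(\Q)\simeq\fg_\Q$ integrates to a representation
$\varphi:\Sl_2\to\Gl(V)$, defined over $\Q$ and preserving $\psi$. Since
$H\in\fg$, each $\fg_\Q$-submodule of $V$ is a Hodge substructure, so $\psi$ is
non-degenerate on it. Taking orthogonal complements one obtains a
$\psi$-orthogonal decomposition into absolutely irreducible modules
\begin{equation}\label{dec}
V=V_1\oplus\cdots\oplus V_r,\qquad V_j\simeq S^{n_j}(\Q^2).
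\end{equation}

\begin{lemma}\label{finite}
Assume that $\fg_\Q\simeq\fsl_2(\Q)$. Then
$\Gamma'=\rho^{-1}(\varphi(\Sl_2(\Q)))$ is a normal subgroup of finite index
in $\Gamma$.
\end{lemma}

\begin{proof}
An element $\gamma\in\Gamma$ induces an automorphism of $\fsl_2(\Q)$, which is
the conjugation by some $a\in\Gl_2(\Q)$. So
$\rho(\gamma)\varphi(x)\rho(\gamma)^{-1}=\varphi(axa^{-1})$ for $x\in\Sl_2$,
and $\Gamma'$ is normal.

Let $p_j$ be the projector onto $V_j$. Then $\rho(\gamma)p_j\rho(\gamma)^{-1}$
is the $\psi$-orthogonal projector onto $\rho(\gamma)V_j$. This is again a
$\fg_\Q$-submodule, hence a Hodge substructure, so the projector has operator
norm one for the Hodge metric at $y$. These conjugates of $p_j$ also have a
common denominator with respect to $V_\Z$, so they are finite in number. Hence
the subgroup $\Gamma_1\subset\Gamma$ stabilizing each $V_j$ has finite index.

For $\gamma\in\Gamma_1$ put $b=a/\sqrt{\det a}\in\Sl_2(\C)$. The isometry
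$\varphi(b)^{-1}\rho(\gamma)$ commutes with $\fg$. By Schur's lemma it acts on
each $V_j\otimes\C$ as a scalar, necessarily $\pm1$. Therefore
$$
\rho(\gamma^2)=\varphi(b^2),\qquad\text{with}\qquad
b^2=a^2/\det a\in\Sl_2(\Q).
$$
So all squares are trivial in the finitely generated group
$\Gamma_1/(\Gamma_1\cap\Gamma')$. Such a group is Abelian and finite.
\end{proof}

\begin{lemma}\label{ranktwo}
Assume in addition that $\rho=\varphi\circ\lambda$ for a homomorphism
$\lambda:\Gamma\to\Sl_2(\Q)$. Then $\lambda$ is the monodromy of a polarized
$\Z$ variation of Hodge structures $\LL$ of weight one and rank two, and
{\rm(\ref{dec})} extends to an isomorphism of variations of Hodge structures
$$
\X_\Q\simeq\bigoplus_{j=1}^rS^{n_j}(\LL_\Q)\big(-\tfrac{k-n_j}{2}\big).
$$
\end{lemma}

\begin{proof}
The adjoint action of $\lambda(\Gamma)$ preserves the lattice
$\fg_\Q\cap\End(V_\Z)$. So its matrices, in the standard basis of
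$\fsl_2(\Q)$, have bounded denominators. Up to sign, the squares of the four
entries of $\lambda(\gamma)$ occur among their entries. Hence
$\lambda(\Gamma)$ has bounded denominators, and
$\sum_\gamma\lambda(\gamma)\Z^2$ is an invariant lattice. Let $\LL$ be the
corresponding local system.

The differential of $\varphi$ identifies the local system of trace free
endomorphisms of $\LL_\C$ with $\G$, compatibly with complex conjugation. In
this way $A$, $H$ and $A^*$ act on the $C^\infty$ bundle of $\LL_\C$. The
eigenvalues of $H$ are $1$ and $-1$. The eigenlines $L^{1,0}$ and $L^{0,1}$
are conjugate, because $\bar H=-H$. For a section $v$ of $L^{1,0}$ one has
$A^*v=0$. Differentiating $Hv=v$ and using $\nabla_{\bar z}H=[A^*,H]=-2A^*$
gives
$$
(H-1)\nabla_{\bar z}v=2A^*v=0.
$$
So $L^{1,0}$ is a holomorphic subbundle, and $\LL$ is a variation of Hodge
structures of weight one. The determinant, with a suitable sign, polarizes it.

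The isomorphisms in (\ref{dec}) commute with $\Sl_2$, hence with $\Gamma$. They
extend to isomorphisms of local systems commuting with $\G$, and so with $H$ at
each point of $U$. In particular $n_j\leq k$ and $n_j\equiv k\bmod 2$. A Hodge
decomposition is determined by its weight and by $H$, and the lemma follows.
\end{proof}

\begin{theorem}[Viehweg--Zuo]\label{main}
Let $S\neq\emptyset$, and let $\X_\Q=\X_\Z\otimes\Q$ be a polarized variation
of Hodge structures of weight $k$ on $Y\setminus S$, with unipotent local
monodromies and with a strictly maximal Higgs field. Then, over some finite
\'etale covering of $Y$, there are a polarized $\Z$ variation of Hodge
structures $\LL$ of weight one and rank two and a Hodge isometry
$$
\X_\Q\simeq\bigoplus_{i=0}^{[k/2]}
S^{k-2i}(\LL_\Q)(-i)^{\oplus\,h^{k-i,i}-h^{k-i+1,i-1}}.
$$
Here the sum is orthogonal, and each copy of $S^{k-2i}(\LL_\Q)(-i)$ carries a
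positive rational multiple of the polarization induced by $\LL$.
\end{theorem}

\begin{proof}
If $\theta=0$, then (\ref{lef}) shows that $E^{p,q}=0$ for $p\neq q$. So $\psi$
is definite, the monodromy group is finite, and the unipotent local monodromies
are trivial. Over an \'etale covering of $Y$ the variation becomes constant. It
remains to diagonalize $\psi$ and to take a constant $\LL$.

If $\theta\neq0$, then \ref{rational} and \ref{finite} apply. The local
monodromies are exponentials of nilpotent elements of $\fg_\Q$, so they lie in
$\varphi(\Sl_2(\Q))$. Hence $\Gamma'$ contains the kernel of
$\pi_1(U,y)\to\pi_1(Y,y)$, and it defines a finite \'etale covering of $Y$.
Passing to this covering we have $\rho(\Gamma)\subset\varphi(\Sl_2(\Q))$. Since
$S\neq\emptyset$ the group $\Gamma$ is free. So $\rho$ lifts to
$\lambda:\Gamma\to\Sl_2(\Q)$, and \ref{ranktwo} gives an orthogonal
decomposition into twisted symmetric powers.

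The multiplicity $h^{k-i,i}$ of the eigenvalue $k-2i\geq0$ of $H$ is the number
of $j$ with $n_j\geq k-2i$. This gives the exponents. Finally, an
$\Sl_2$-invariant bilinear form on $S^{n_j}(\Q^2)$ is unique up to a factor. So
$\psi|_{V_j}$ is a rational multiple of the form induced by $\LL$, and the
factor is positive because both forms are polarizations.
\end{proof}

\begin{remarks}
Two conventions which are implicit in \cite[5.2]{VZ1} have been spelled out.
\begin{enumerate}
\item[a.] The lattice $\X_\Z$ is used in the proof given there. Assuming it
loses nothing, since the conclusion implies that an invariant lattice exists.
\item[b.] The factors in the polarization cannot be avoided. An example is
$S^2(\LL_\Q)\oplus\Q(-1)$, with $\LL$ strictly maximal and with the form $2x^2$
on the second summand.
\end{enumerate}
\end{remarks}

\begin{remark}
If $\theta\neq0$ and $\#S$ is even, one can moreover choose $\LL$ strictly
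maximal and with unipotent local monodromies, like the local system used in
\cite{VZ1}. To see this, take free generators of $\Gamma$ which include loops
around all points of $S$ but one, and lift those loops to unipotent matrices.
At the last point the monodromy of $\LL$ is $(-1)^\epsilon$ times a unipotent
matrix, with $\epsilon\in\{0,1\}$. Let $\sL$ be the Deligne extension of $\LL$,
with residue eigenvalue $\epsilon/2$ at this point and $0$ at the others. Then
$\deg\sL=-\epsilon$. Let $\sF\subset\sL$ be the subbundle extending $L^{1,0}$.

The trace free endomorphisms of $\sL$ form the Deligne extension of $\G$, with
Hodge bundle $\sF^{-1}\otimes(\sL/\sF)$ in bidegree $(-1,1)$. Since $\G$ is a
direct factor of the variation $\End(\X)$, this line bundle is the subbundle of
$\End(E)$ generated by $\theta$. By \ref{flat}, a), it is $T_Y(-\log S)$. So
$d=\epsilon+2\deg\sF$, and $\epsilon=0$ because $d$ is even. By
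$\nabla_zH=2A$, the isomorphism $T_Y(-\log S)\to\sF^{-1}\otimes(\sL/\sF)$ is
the Higgs field of $\LL$.
\end{remark}

\section{Odd weight over a projective curve}\label{secodd}

For $S=\emptyset$ the global monodromy can take over the role of the local
ones, provided $k$ is odd and $h^{k,0}=1$. We keep the notation of Section
\ref{secsplit} and quote two more classical results. The Lie algebra
$\fm\subset\End(V)$ of the Zariski closure of $\rho(\Gamma)$ is semisimple
(\cite[4.2.9]{De}, \cite[\S5]{An}). If $\rho(\Gamma)$ is finite, then
$\theta=0$, by the theorem of the fixed part \cite[7.22]{Sch}.

\begin{proposition}[{\cite[6.2]{VZ1}}]
If $k$ is odd, if $h^{k,0}=1$, and if the Higgs field is strictly maximal, then
$S\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $S=\emptyset$. By (\ref{lef}) one has $\theta\neq0$. We first show
that $\fg\subset\fm_\C$. The intersection $\fg\cap\fm_\C$ is an ideal of
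$\fm_\C$. So it is semisimple, and equal to $\fg$ or to zero. In the second
case the homomorphism $x\mapsto x''$ of \ref{normal} embeds $\fm_\R$ in a Lie
algebra of skew-Hermitian matrices. By Weyl's theorem the real Zariski closure
of $\rho(\Gamma)$ is then compact. So $\rho(\Gamma)$ is finite, contradicting
$\theta\neq0$.

As $h^{k,0}=1$, there is exactly one irreducible $\fg$-submodule
$W\subset V_\C$ of dimension $k+1$. It is stable under $\Gamma$, hence under
$\fm_\C$. On $W$ the elements of $\fm_\C$ are trace free and normalize $\fg$,
so by Schur's lemma $\fm_\C$ and $\fg$ have the same image in $\End(W)$. For an
automorphism $\sigma$ of $\C$ the subspace $\sigma(W)$ is again an irreducible
$\fm_\C$-module, on which $\fm_\C$ acts through a quotient of dimension three.
The subalgebra $\fg$ acts faithfully on it, because $H$ is invertible for $k$
odd. So $\sigma(W)$ is irreducible under $\fg$, and $\sigma(W)=W$.

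Hence $W$ is defined over $\Q$. Being stable under $\Gamma$ and $\fg$, it
defines a direct factor of the variation $\X_\Q$, again strictly maximal by
(\ref{lef}). Replacing $\X_\Q$ by this factor, we have $\fg=\fm_\C$. Thus
$\fg_\Q$ is a $\Q$ form of $\fsl_2$ whose representation $S^k$ is defined over
$\Q$.

We descend from $S^k$ to $S^1$ by a variant of the argument in
\cite[\S6]{VZ1}. If $S^n$ is defined over $\Q$ and $n\geq2$, then so is
$S^{n-2}$. Indeed, it is an eigenspace, for a rational eigenvalue, of the
Casimir operator on $S^n\otimes\fg=S^{n+2}\oplus S^n\oplus S^{n-2}$. Since $k$
is odd, $S^1$ is defined over $\Q$, and $\fg_\Q\simeq\fsl_2(\Q)$.

For $k$ odd $\varphi$ is injective. So \ref{finite} and \ref{ranktwo} give
$\X_\Q\simeq S^k(\LL_\Q)$ over an \'etale covering of $Y$. The $j$-invariant of
$\LL$ is a holomorphic function on a projective curve, hence constant. Then the
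period map of $\LL$ is constant and $\theta=0$, a contradiction.
\end{proof}

\end{document}
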